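\documentclass[11pt,leqno,a4paper]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\newcommand{\D}{\mathbb D}
\renewcommand{\H}{\mathcal H}
\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\E}{\mathcal E}
\newcommand{\osc}{\operatorname{osc}}
\newcommand{\tn}[1]{[\![#1]\!]}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Spectra of analytic paraproducts]{The spectrum of the analytic paraproduct $T_g$ on Bergman spaces induced by arbitrary radial weights}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the spectrum of $T_gf(z)=\int_0^zf(\zeta)g'(\zeta)\,d\zeta$ on the Bergman space $A^p_\omega$, for every radial weight $\omega$, every $0<p<\infty$ and every symbol $g$ for which $T_g$ is bounded. A point $\lambda\ne0$ belongs to the resolvent set if and only if $|e^{g/\lambda}|^p$ satisfies a linear isoperimetric inequality, whose radial density is computed from the moments of $\omega$. In particular, the spectrum depends on $p$ only through a dilation.

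For one-sided doubling weights the criterion becomes a condition on Carleson squares. For the weights $e^{-p\varphi}$, where $e^{-2\varphi}$ is smooth rapidly decreasing, the spectrum is the union of the segments joining $0$ to the boundary cluster values of $zg'(z)/\varphi'(|z|)$.
\end{abstract}
\maketitle

\section{Introduction}

We write $\H(\D)$ for the analytic functions in the unit disc $\D$ and $dA$ for normalized area measure. By a radial weight we mean a function $\omega(z)=\omega(|z|)\ge0$, integrable on $[0,1)$, whose tail $\widehat\omega(r)=\int_r^1\omega$ is positive for all $r<1$. For $0<p<\infty$, the associated Bergman space is $A^p_\omega=\H(\D)\cap L^p(\omega\,dA)$. Each $g\in\H(\D)$ induces the analytic paraproducts
\[
M_gf=gf,\qquad T_gf(z)=\int_0^zfg'\,d\zeta,\qquad S_gf(z)=\int_0^zf'g\,d\zeta .
\]

Finite products of these operators, called $g$-words, were studied in \cite{ACFPP1,ACFPP2,CFPP1}. Cascante, F\`abrega, Pascuas and Pel\'aez \cite{CFPP2} determined the bounded words for their class $\mathcal{SW}$ of smooth rapidly decreasing weights. The constants in such estimates depend on the word, so they do not tell us when the words $T_g^n$ can be summed. That is the spectral problem for $T_g$. Indeed, $\mathrm{Id}-T_g$ is a bijection of $\H(\D)$, and if $g(0)=0$ its inverse is
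\begin{equation}\label{res}
R_gu=\sum_{n\ge0}T_g^nu=u(0)e^g+M_{e^g}S_{e^{-g}}u .
\end{equation}
The origin always lies in the spectrum $\sigma(T_g|A^p_\omega)$. A point $\lambda\neq0$ lies outside it exactly when $R_{g/\lambda}$, which is essentially a word with two different symbols, is bounded.

Aleman and Constantin \cite{AC} related this question to Littlewood--Paley inequalities for the non-radial weight $|e^{g/\lambda}|^p\omega$. For standard weights they answered it by a B\'ekoll\'e--Bonami condition, later refined in \cite{APR}. Aleman and Pel\'aez \cite{AP} showed that on $H^p$ the answer is the condition $|e^{g/\lambda}|^p\in A_\infty$. Geometric consequences were drawn by Limani and Malman \cite{LM}, and Fock spaces were treated in \cite{CP}. The most general criterion of this kind that we know is due to Pel\'aez and R\"atty\"a \cite{PR}. The radial weights it covers are those in the two-sided doubling class $\mathcal D$. These criteria are tested on arcs or Carleson squares, and for rapidly decreasing weights the corresponding test gives the wrong answer (see Section~\ref{s:ex}).

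In this paper we solve the problem for all radial weights. Put
\[
\omega_t=\int_\D|z|^t\omega(z)\,dA(z),\qquad v(r)=\inf_{t\ge0}r^{-t}\omega_t\qquad(0<r<1).
\]
The function $v$ is a log-concave substitute for the tail of $\omega$. It is constant on a maximal interval $(0,r_0]$ and then decreases to $0$.

\begin{theorem}\label{main}
Let $\omega$ be a radial weight, $0<p<\infty$, and let $T_g$ be bounded on $A^p_\omega$. For $\lambda\ne0$ and $W=|e^{g/\lambda}|^p$, the following are equivalent.
\begin{enumerate}
\item[a)] $\lambda\notin\sigma(T_g|A^p_\omega)$.
\item[b)] There is a constant $C$ such that, for every open set $E\subset\{r_0<|z|<1\}$,
\[
\int_EW(z)\,|v'(|z|)|\,dA(z)\le C\int_{\D\cap\partial E}W(z)\,v(|z|)\,|dz| .
\]
\end{enumerate}
\end{theorem}

Here $|dz|$ is one-dimensional Hausdorff measure. Condition b) involves $p$ and $\lambda$ only through $\lambda/p$, which gives at once the following scaling law.

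\begin{corollary}\label{scaling}
If $\omega$ is a radial weight and $T_g$ is bounded on both $A^p_\omega$ and $A^q_\omega$, then $\sigma(T_g|A^q_\omega)=\frac qp\,\sigma(T_g|A^p_\omega)$.
\end{corollary}

The theorem takes very different forms at the two ends of the scale of weights. Recall that $\omega\in\widehat{\mathcal D}$ means $\widehat\omega(r)\le C\widehat\omega(\frac{1+r}2)$. This class contains $\mathcal D$, as well as weights whose Bergman spaces lie between $H^p$ and all the standard ones. Let $S(a)$ be the Carleson square of a point $a\in\D\setminus\{0\}$.

\begin{corollary}\label{doubling}
Let $\omega\in\widehat{\mathcal D}$, let $T_g$ be bounded on $A^p_\omega$, and let $\lambda\ne0$. Then $\lambda\notin\sigma(T_g|A^p_\omega)$ if and only if
\begin{equation}\label{square}
\sup_a\frac1{\omega(S(a))}\int_{S(a)}\bigl|e^{(g-g(a))/\lambda}\bigr|^p\,\omega\,dA<\infty .
\end{equation}
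\end{corollary}

\begin{corollary}\label{rapid}
Let $\varphi\in C^2[0,1)$ be increasing, convex and unbounded, with $\varphi''(r)/\varphi'(r)^2\to0$ as $r\to1$. Let $\omega=e^{-p\varphi}$, let $T_g$ be bounded on $A^p_\omega$, and let $\mathcal K$ be the set of cluster values of $zg'(z)/\varphi'(|z|)$ as $|z|\to1$. Then
\[
\sigma(T_g|A^p_\omega)=\{t\kappa:\ 0\le t\le1,\ \kappa\in\mathcal K\}.
\]
In particular, the spectral radius is $\limsup_{|z|\to1}|g'(z)|/\varphi'(|z|)$.
\end{corollary}

By \cite[Proposition 2.1]{CFPP2}, Corollary~\ref{rapid} applies whenever $e^{-2\varphi}\in\mathcal{SW}$. For $p\ge1$ it therefore gives the exact exponential growth rate of the norms of the words $T_g^n$ in the setting of that paper.

There are two main obstacles in the proof. The first is that a general radial weight comes with neither a Littlewood--Paley formula nor local regularity. We use instead an equivalent norm built on the circles where $v$ drops by a factor $e$. These circles carry a weighted graph, and b) splits into a local $A_\infty$ condition and a Cheeger inequality on that graph. The sufficiency then follows by combining a local version of the Aleman--Pel\'aez estimate with the classical passage from isoperimetric to Poincar\'e inequalities, due to Maz'ya and Cheeger (see \cite{Maz}).

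The second obstacle is the necessity, where a set with small perimeter has to be turned into an analytic test function. On circles near which $\log v$ is almost affine in $\log r$ we use a pointwise bound for the resolvent instead. On the remaining circles we solve a $\bar\partial$-equation by assigning a block of frequencies to each circle, in the spirit of Lusky \cite{Lus}. On $N$ consecutive circles this costs a factor $N^{1-1/p}$, while localizing to them produces an error of size only $1/N$.

Section~\ref{s:aux} contains the auxiliary results, and Section~\ref{s:iso} gives the discrete form of b). In Section~\ref{s:red} we reduce Theorem~\ref{main} to two statements, which are proved in Sections~\ref{s:suf} and~\ref{s:nec}. Section~\ref{s:ex} contains the proofs of Corollaries~\ref{doubling} and~\ref{rapid}, and an example.

\section{Auxiliary results}\label{s:aux}

We normalize $\omega_0=1$ and $g(0)=0$. Replacing $g$ by $g/\lambda$, we take $\lambda=1$, so that $W=|e^g|^p$. The constants in $\lesssim$ and $\simeq$ may depend on $\omega,p,g$ and on parameters that have been fixed, but never on points, intervals, indices or test functions.

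We use the coordinates $z=e^\zeta$, $\zeta=x+iy$, and write $f(\zeta)$ for $f(e^\zeta)$; however, $f(0)$ is still the value at the origin. The \emph{circle $x$} is $\{|z|=e^x\}$, and $\|\cdot\|_x$ is its $L^p(dy/2\pi)$ norm. An interval $I$ of values of $y$ has centre $y_I$, and $\langle\cdot\rangle_I$ is the mean over $I$. We put
\[
D=d/d\zeta,\qquad G=Dg,\qquad\text{so that}\qquad DT_gf=Gf.
\]
Let $\mu$ be the image of $\omega\,dA$ under $\log|z|$. Then $\omega_t=\int e^{tx}d\mu$, and the norm of $A^p_\omega$ is given by $\|f\|^p=\int\|f\|_x^p\,d\mu$. By Hardy's theorem, $\log\|f\|_x$ is convex and nondecreasing in $x$.

\subsection{Properties of the function $v$}
Let $x_0=\log r_0$ and
\[
\Phi(x)=-\log v(e^x)=\sup_{t\ge0}\,(tx-\log\omega_t)\qquad(x<0).
\]
The function $\log\omega_t$ is smooth, strictly convex and tends to $-\infty$. Its derivative increases from $x_0$ to $0$. Hence $\Phi$ is convex and $C^1$, vanishes on $(-\infty,x_0]$, increases to $\infty$ on $[x_0,0)$, and satisfies $\log\omega_t=\sup_x(tx-\Phi(x))$ for $t\geq0$.

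For $x\ge x_0$ define $\delta(x)$ and $\tau(x)$ in $(0,|x|)$ by
\[
\Phi(x+\delta)=\Phi(x)+1,\qquad \Phi(x+\tau)+\Phi(x-\tau)=2\Phi(x)+1 .
\]
Then $\delta(x)$ decreases and $x+\delta(x)$ increases. For integers $k\geq1$ define $x_k$ by $\Phi(x_k)=k$, and for $k\ge0$ put $\delta_k=\delta(x_k)=x_{k+1}-x_k$. We call $t\ge0$ \emph{admissible at $x$} if $\Phi(x')\ge\Phi(x)+t(x'-x)-1$ for all $x'$. Equivalently, $\omega_t\le e^{1+tx-\Phi(x)}$.

\begin{lemma}\label{convex}
Let $x\ge x_0$, $\delta=\delta(x)$, $\tau=\tau(x)$ and $t_\pm=|\Phi(x\pm\tau)-\Phi(x)|/\tau$.
\begin{enumerate}
\item[a)] We have $\tau\ge\delta$ and $t_-\le1/\delta\le t_+=t_-+1/\tau$. Every $t\in[t_-,t_+]$ is admissible at $x$, and $|\Phi(x')-\Phi(x)-t(x'-x)|\le1$ for $|x'-x|\le\tau$.
\item[b)] If $x=s+\ell$, with $s\ge x_0$ and $0<\ell\le\delta(s)$, then every $t\in[1/\ell,1/\delta]$ is admissible at $x$.
\item[c)] $\|f\|_{x'}^p\le e^{\Phi(x')}\|f\|^p$ for all $x'<0$. If $f$ is a polynomial and $pn$ is admissible at $x$ for each of its frequencies $n$, then $\|f\|^p\le2e^{1-\Phi(x)}\|f\|_x^p$.
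\end{enumerate}
\end{lemma}

\begin{proof}
Part a) follows from the monotonicity of the slopes of the chords of $\Phi$. In b), the required inequality for $x'\ge x$ follows from the admissibility of $1/\delta$. For $x'\le x$ we have
\[
\Phi(x)-\Phi(x')\le1+(s-x')_+/\delta(s)\le1+t(x-x').
\]
For c), convexity gives $t\ge0$ such that $\|f\|_s^p\ge e^{t(s-x')}\|f\|_{x'}^p$ for all $s$, and we integrate against $\mu$. If the extreme frequencies of $f$ are $n_1$ and $n_2$, then subharmonicity gives $\|f\|_s\le\max_ie^{n_i(s-x)}\|f\|_x$, and we integrate again.
\end{proof}

\subsection{An equivalent norm}

\begin{lemma}\label{norm}
For each $0<\eps\le\frac12$ there is a bounded sequence $\alpha_k>0$, with $e^{-\eps}\le\alpha_{k+1}/\alpha_k\le e^\eps$, that has the following properties.
\begin{enumerate}
\item[a)] $\sum_{k\ge0}\alpha_ke^{tx_k-k}\simeq\omega_t$ for $t\ge0$.
\item[b)] $\sum_{k\ge0}\alpha_ke^{-k}\|f\|_{x_k}^p\simeq\|f\|^p$ for $f\in\H(\D)$.
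\item[c)] For each $L\geq1$ there is $c_L>0$ such that $\alpha_k\ge c_L$ whenever $\tau(x_k)<L^2\delta_k$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $a_0=\mu((-\infty,x_1))$ and $a_j=e^j\mu([x_j,x_{j+1}))$ for $j\ge1$. Markov's inequality gives $a_j\le1$. Put
\[
\alpha_k=\sum_ja_je^{-\eps|j-k|}.
\]
The inequalities $\gtrsim$ in a) and b) hold because $e^{tx}$ and $\|f\|_x$ are nondecreasing.

a) Let $\beta(k)=k-tx_k+\log\omega_t\ge0$. Then $\sum_ja_je^{-\beta(j)}\le2$, and the increments $\beta(k+1)-\beta(k)=1-t\delta_k$ are nondecreasing and tend to $1$. So there is an interval $J$ of indices on which $\beta$ is $\frac\eps2$-Lipschitz, and away from which $\beta$ grows at rate at least $\frac\eps2$. Therefore $\sum_{k\notin J}\alpha_ke^{-\beta(k)}\lesssim1$, and
\[
\sum_{k\in J}\alpha_ke^{-\beta(k)}\le\sum_{j,k\in J}a_je^{-\beta(j)-\frac\eps2|j-k|}+\sum_{j\notin J,\,k\in J}e^{-\eps|j-k|}\lesssim1 .
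\]

b) We may assume that $f\not\equiv0$ is analytic on $\overline\D$. We approximate $h(x)=\log\|f\|_x^p$ by supporting lines, as in \cite{AD}. Start with $s_0=x_0$. Given $s_i$, let $h_i$ be the steepest affine function with $h_i(s_i)=h(s_i)-1$ and $h_i\le h$ on $[s_i,0]$. It has nonnegative slope, lies below $h$ everywhere, and touches $h$ at some $u_i>s_i$. Let $s_{i+1}\in(u_i,0)$ be the point where $h-h_i=1$, and stop if there is none. The process is finite, since the slopes of $h$ are bounded.

By construction, $e^h\le e\sum_ie^{h_i}$ on $[x_0,0]$. Moreover, $h_{i+1}-h_i\le-1$ to the left of $u_i$, and $h_{i+1}-h_i\ge1$ to the right of $u_{i+1}$. Hence $\sum_ie^{h_i}\lesssim e^h$ everywhere. Applying a) to each $e^{h_i}$ gives b).

c) Take $x=x_k$ and $t=\frac12(t_-+t_+)$ in Lemma~\ref{convex}. Since $\tau t_+\le2L^2$, comparison with the two chords gives
\[
\Phi(x')-\Phi(x)-t(x'-x)\ge\frac{|\Phi(x')-\Phi(x)|}{4L^2}-2\qquad(x'<0).
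\]
By a), $1\le\omega_te^{k-tx_k}\lesssim\sum_j\alpha_je^{-|j-k|/4L^2}$. As the $\alpha_j$ are bounded and $\alpha_j\le e^{\eps|j-k|}\alpha_k$, this forces $\alpha_k\ge c_L$.
\end{proof}

\subsection{Operator theoretic results}
Part a) below adapts the dilation argument of \cite{ACFPP1}. As there, $g_\rho(z)=g(\rho z)$.

\begin{lemma}\label{point}
\begin{enumerate}
\item[a)] $\|R_{g_\rho}\|\le\|R_g\|$ for $0<\rho<1$.
\item[b)] If $T_g$ is bounded on $A^p_\omega$, then
\begin{equation}\tag{B}\label{B}
|G(\zeta)|\lesssim1/\delta(x)\qquad(x\ge x_0,\ \Re\zeta\le x).
\end{equation}
\item[c)] If $R_g$ is bounded on $A^p_\omega$, then there are $c,L_0>0$ such that
\begin{equation}\label{ell}
|p\,\delta(x)G(\zeta)-1|\ge c\qquad(\tau(x)\ge L_0\delta(x),\ \Re\zeta\le x).
\end{equation}
\end{enumerate}
\end{lemma}

\begin{proof}
a) For fixed $u$ and $z$, the function $\rho\mapsto R_{g_\rho}u(z)$ is analytic near $\overline\D$. So $|R_{g_\rho}u(z)|^p$ is at most the Poisson integral of its values on $|\rho|=1$. For those $\rho$, the operator $R_{g_\rho}$ is conjugate to $R_g$ by a rotation. Now integrate in $z$.

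b) and c) Since $\delta$ and $\tau$ are comparable to $1$ on compact sets, we may assume that $x$ is close to $0$, so that $\tau=\tau(x)$ is small. Let $\Re\zeta_0=x$ and $\nu=1/(p\delta(x))$. We apply the sub-mean value inequality to $f(\zeta)e^{-\nu(\zeta-\zeta_0)}$ on the disc $|\zeta-\zeta_0|<\tau$. By Lemma~\ref{convex},
\begin{equation}\label{eval}
|f(\zeta_0)|+\tau|Df(\zeta_0)-\nu f(\zeta_0)|\lesssim\tau^{-1/p}e^{\Phi(x)/p}\|f\| .
\end{equation}
Fix an integer $d>1/p$. Choose integers $n$ and $M\simeq1/\tau$ so that the frequencies of
\[
q(\zeta)=e^{n(\zeta-\zeta_0)}\Bigl(\frac1M\sum_{j=0}^{M-1}e^{j(\zeta-\zeta_0)}\Bigr)^d
\]
lie in $[t_-/p,t_+/p]$. Then $q(\zeta_0)=1$ and $Dq(\zeta_0)\ge t_-/p\ge\nu-1/(p\tau)$. Also $\|q\|^p\lesssim\tau e^{-\Phi(x)}$, by Lemma~\ref{convex}\,c).

Taking $f=T_gq$ in \eqref{eval} gives $|G(\zeta_0)|\lesssim\nu+1/\tau\lesssim1/\delta(x)$, and b) follows from the maximum principle. Taking $f=R_gq$, so that $Dq=Df-Gf$, gives
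\[
\nu-1/(p\tau)\lesssim\|R_g\|\bigl(1/\tau+|\nu-G(\zeta_0)|\bigr).
\]
This proves \eqref{ell} for $\Re\zeta=x$, with constants that depend on $g$ only through an upper bound for $\|R_g\|$. By a), we may apply it to every $g_\rho$, which completes c).
\end{proof}

\section{A discrete form of the isoperimetric inequality}\label{s:iso}

In this section we assume \eqref{B}. By the coarea formula and smooth approximation (see \cite{Maz}), condition b) of Theorem~\ref{main} is equivalent to
\begin{equation}\tag{P}\label{P}
\iint VWe^{-\Phi}\Phi'\,dx\,dy\lesssim\iint|\nabla V|\,We^{-\Phi}\,dx\,dy
\end{equation}
for all bounded, locally Lipschitz $V\ge0$ that vanish for $x\le x_0$. By approximation, $V$ may also jump across a discrete set of circles. Each jump then contributes the integral of its modulus against $We^{-\Phi}dy$. Taking $V=1_{\{x>x_0\}}$, we see that \eqref{P} forces $We^{-\Phi}\Phi'$ to be integrable.

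\subsection{A local Muckenhoupt condition}
Let $s\ge x_0$, $0<\ell\le\delta(s)$, $|I|\simeq\ell$ and $s\le x\le s+\ell$. By \eqref{B}, $|G(\zeta)|\lesssim1/(s+\ell-\Re\zeta)$ on the rectangle $[s,x)\times I$. So $g-g(s+iy_I)$ grows there at most like $\log\frac{e\ell}{s+\ell-\Re\zeta}$. Cauchy's theorem on this rectangle and Jensen's inequality give
\begin{equation}\label{jensen}
\langle g(x+i\cdot)\rangle_I=g(s+iy_I)+O(1),\qquad\langle W(x+i\cdot)\rangle_I\gtrsim W(s+iy_I).
\end{equation}
We consider the reverse inequality
\begin{equation}\tag{M}\label{M}
\langle W(s+\ell+i\cdot)\rangle_I\lesssim W(s+iy_I)\qquad(s\ge x_0,\ |I|=\ell\le\delta(s)).
\end{equation}
On the circle $s$, the function $W$ varies by a bounded factor on intervals of length $\delta(s)$. Hence, by subdividing $I$, \eqref{M} implies
\begin{equation}\label{mean}
\langle W(x+i\cdot)\rangle_I\simeq W(s+iy_I)\quad\text{in the whole range of \eqref{jensen}.}
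\end{equation}

We will verify \eqref{M} twice, using the same test function. Given $s,\ell,I$ as in \eqref{M}, with $\ell\le1$, put $x=s+\ell$, $n=\lceil1/(p\ell)\rceil$, and
\[
F_*(\zeta)=e^{n\zeta-g(\zeta-\ell)}\bigl(1-e^{\zeta-x-\ell-iy_I}\bigr)^{-2/p},\qquad f_*=e^gF_* .
\]
Since $\delta(s+\ell/2)\ge\ell/2$, \eqref{B} gives
\begin{equation}\label{test}
|DF_*|\lesssim|F_*|/\ell\qquad(\Re\zeta\le x+\ell/2).
\end{equation}

\begin{lemma}\label{crit}
Suppose that there are $\eta,\theta\in(0,1)$ such that $\|f_*\|_x\lesssim\|f_*\|_{x-\theta\ell}$ whenever $\ell\le1$ and $\delta(x)<\eta\ell$. Then \eqref{M} holds.
\end{lemma}

\begin{proof}
If $\ell>1$ or $\delta(x)\ge\eta\ell$, then $\delta(x)\gtrsim\ell$, and \eqref{M} follows from \eqref{B}. Otherwise, note that $g(\zeta)-g(\zeta-\ell)=O(1)$ on the circle $x-\theta\ell$. Thus
\[
\frac{e^{pnx}}{\ell}\,\frac{\langle W(x+i\cdot)\rangle_I}{W(s+iy_I)}\lesssim\|f_*\|_x^p\lesssim\|f_*\|^p_{x-\theta\ell}\lesssim\frac{e^{pnx}}\ell.\qedhere
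\]
\end{proof}

\subsection{The graph}
A \emph{node of level $k$} is a pair $Q=(k,I)$, where $I$ is a dyadic arc of the largest length $2\pi2^{-j}$ not exceeding $\min(\delta_k,1)$. Its \emph{parent} $\widehat Q$ is the node of level $k-1$ whose arc contains $I$, and $Q^+$ is the next node of level $k$. We always denote the level of $Q$ by $k$, and we write $\sum_{(k)}$ for a sum over the nodes of level $k$. Put
\[
\zeta_Q=x_k+iy_I,\qquad m(Q)=e^{-k}|I|\,W(\zeta_Q).
\]
For a function $U$ on the nodes, put
\[
dU(Q)=|U(Q)-U(\widehat Q)|+|U(Q)-U(Q^+)|,
\]
with $U(\widehat Q)=0$ if $k=0$. The Cheeger inequality for this graph is
\begin{equation}\tag{C}\label{C}
\sum_Qm(Q)U(Q)\lesssim\sum_Qm(Q)\,dU(Q)\qquad\text{for all bounded }U\ge0 .
\end{equation}
Taking $U=1$ shows that \eqref{C} implies $\sum m(Q)<\infty$.

Assume \eqref{M}. By \eqref{mean},
\begin{equation}\label{mass}
m(Q^+)\simeq m(Q),\qquad\sum_{\widehat P=Q}m(P)\simeq m(Q),\qquad\sum_{(k)}m\simeq e^{-k}\|e^g\|_{x_k}^p .
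\end{equation}
Given $U$, let $U_{-1}=0$ and $U_k(y)=\sum_{(k)}U(Q)\chi_Q(y)$. Here $\{\chi_Q\}$ is a smooth partition of unity such that $\chi_Q=1$ on $\frac12I$, $\chi_Q=0$ outside $\frac32I$, and $|\chi_Q^{(j)}|\lesssim\delta_k^{-j}$. For $q\ge1$ put $\E_k=(\sum_{(k)}m\,(dU)^q)^{1/q}$ and $\E_{-1}=0$. If $x_k\le x\le x_{k+1}$ and $1\le j\le3$, then \eqref{mean} and \eqref{mass} give
\begin{align}
\int|\delta_k^jU_k^{(j)}|^q\,W(x+iy)\,dy&\lesssim e^k\E_k^q,\label{i1}\\
\int|U_k-U_{k-1}|^q\,W(x_k+iy)\,dy&\lesssim e^k(\E_k+\E_{k-1})^q,\label{i2}\\
\int|U_k|^q\,W(x+iy)\,dy&\gtrsim e^k\sum_{(k)}m|U|^q.\label{i3}
\end{align}

\begin{proposition}\label{discrete}
Assume \eqref{B}. Then \eqref{P} holds if and only if both \eqref{M} and \eqref{C} hold.
\end{proposition}

\begin{proof}
\emph{\eqref{P} implies \eqref{M}.} We use Lemma~\ref{crit}, with $\eta<1/2$ to be chosen. Let $\delta(x)<\eta\ell$ and $x^*=x+\delta(x)$. Then $\Phi(x^*)\le\Phi(s)+2$, and $\Phi'\ge1/(\eta\ell)$ on $[x^*,0)$. Define $V=0$ for $\Re\zeta<s$, $V=|F_*|^p$ for $s\le\Re\zeta\le x^*$, and $V=|F_*(x^*+iy)|^p$ for $\Re\zeta\ge x^*$.

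By \eqref{test}, $|\nabla V|\lesssim V/\ell\le\eta\Phi'V$ beyond $x^*$. For small $\eta$, this part of the right side of \eqref{P} is absorbed by the left side. By \eqref{jensen} on intervals of length $\delta(x^*)$, the part of the left side beyond $x^*$ is $\gtrsim e^{-\Phi(s)}\|f_*\|_{x^*}^p$. Hence
\[
\|f_*\|_{x^*}^p\lesssim\|f_*\|_s^p+\frac1\ell\int_s^{x^*}\|f_*\|_t^p\,dt\lesssim\|f_*\|^p_{x-\eta\ell}+\eta\|f_*\|_{x^*}^p,
\]
with constants independent of $\eta$. For small $\eta$ we get $\|f_*\|_x\le\|f_*\|_{x^*}\lesssim\|f_*\|_{x-\eta\ell}$.

\emph{\eqref{P} implies \eqref{C}.} Take $V=U_k(y)$ for $x_k\le x<x_{k+1}$, and use \eqref{i1}--\eqref{i3} with $q=1$. Note that $\Phi'dx$ gives mass one to $[x_k,x_{k+1}]$.

\emph{\eqref{M} and \eqref{C} imply \eqref{P}.} Given $V$, let $U(Q)$ be its mean over the rectangle $\Omega_Q=[x_k,x_k+\delta_k/4]\times I$. We claim that, for $x_k\le x\le x_{k+1}$,
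\begin{equation}\label{trace}
\int_I|V(x+iy)-U(Q)|\,W(x+iy)\,dy\lesssim\iint_{[x_k,x_{k+1}]\times I}|\nabla V|\,W .
\end{equation}
For $x\le x_k+\delta_k/2$ this is the usual trace inequality, because $W\simeq W(\zeta_Q)$ in that half of the rectangle. For larger $x$, let $\Gamma$ be the convex hull of $x+iy$ and $\Omega_Q$. Integration along segments gives
\[
|V(x+iy)-U(Q)|\lesssim\iint_\Gamma\frac{|\nabla V(s+it)|}{x-s}\,ds\,dt .
\]
On $\Gamma$ we have $|y-t|\lesssim x-s$. By \eqref{mean}, the integral of $W(x+iy)$ over such $y$ is $\lesssim(x-s)W(s+it)$. So \eqref{trace} follows from Fubini's theorem.

On the circle $x_k$, apply \eqref{trace} both to $Q$ and to $\widehat Q$; if $k=0$, use that $V=0$ there. Together with the Poincar\'e inequality on $\Omega_Q\cup\Omega_{Q^+}$, this gives
\[
\sum m\,dU\lesssim\iint|\nabla V|We^{-\Phi}.
\]
By \eqref{trace} and \eqref{mean}, the left side of \eqref{P} is $\lesssim\sum mU+\iint|\nabla V|We^{-\Phi}$. Now apply \eqref{C}.
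\end{proof}

\section{Proof of Theorem~\ref{main}: reduction to the discrete conditions}\label{s:red}

We deduce the main theorem from the next two results, whose proofs occupy Sections~\ref{s:suf} and~\ref{s:nec}.

\begin{theorem}\label{suf}
Let $0<p<\infty$. If \eqref{B}, \eqref{M} and \eqref{C} hold, then $R_g$ is bounded on $A^p_\omega$.
\end{theorem}

\begin{theorem}\label{nec}
Let $1<p<\infty$. If \eqref{B} holds and $R_g$ is bounded on $A^p_\omega$, then \eqref{M} and \eqref{C} hold.
\end{theorem}

Since $T_g$ is bounded, \eqref{B} holds by Lemma~\ref{point}. By Proposition~\ref{discrete}, it only remains to remove the restriction $p>1$ from Theorem~\ref{nec}. Choose an integer $N\geq2$ with $q=Np>1$. The pairs $(p,g)$ and $(q,g/N)$ give the same $W$. So it suffices to show that $R_{g/N}$ is bounded on $A^q_\omega$ if $R_g$ is bounded on $A^p_\omega$.

Let $f=R_{g/N}u$. Then $(f^N)'-g'f^N=Nf^{N-1}u'$. After dilation, this says that
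\[
f_\rho^N=R_{g_\rho}\bigl(u(0)^N+NT_{u_\rho}f_\rho^{N-1}\bigr).
\]
Aleman and Cima \cite{ACima} proved that $\|T_uh\|_{H^p}\lesssim\|u\|_{H^q}\|h\|_{H^{q/(N-1)}}$. We use this on each circle, and then apply H\"older's inequality and Lemma~\ref{point}\,a). The result is
\[
\|f_\rho\|_{A^q_\omega}^N\lesssim\|u\|_{A^q_\omega}^N+\|u\|_{A^q_\omega}\|f_\rho\|_{A^q_\omega}^{N-1}.
\]
Since $\|f_\rho\|_{A^q_\omega}$ is finite, it is $\lesssim\|u\|_{A^q_\omega}$, and we let $\rho\to1$. \qed

\section{Proof of Theorem~\ref{suf}}\label{s:suf}

The two lemmas of this section use only \eqref{B} and \eqref{M}. Put
\[
b_k(\zeta)=g(\zeta)-g(\zeta-\delta_k),\qquad w_k=|e^{b_k}|^p .
\]
By \eqref{B}, $b_k=O(1)$ for $\Re\zeta\le x_k$, and $|Db_k|\lesssim1/(x_{k+1}-\Re\zeta)$ for $x_k\le\Re\zeta<x_{k+1}$. So $w_k$ is essentially constant on each Whitney box of the disc $|z|<e^{x_{k+1}}$.

\begin{lemma}\label{ainfty}
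On the circle $x_{k+1}$, and uniformly in $k$, we have $w_k\in A_\infty$ and $\langle|b_k|^p\rangle_I\lesssim1$ for $|I|\simeq\delta_k$. Moreover, $\langle w_k\rangle_I$ is comparable to the values of $w_k$ on the Whitney box of $I$.
\end{lemma}

\begin{proof}
Let $|I|\le\delta_k$ and $\zeta_I=x_{k+1}-|I|+iy_I$. The function $g(\zeta-\delta_k)$ has bounded oscillation on the square over $I$. Hence \eqref{jensen} and \eqref{mean} give $\langle b_k\rangle_I=b_k(\zeta_I)+O(1)$ and $\langle w_k\rangle_I\simeq w_k(\zeta_I)$. For $|I|\gtrsim\delta_k$, subdivision gives $\langle b_k\rangle_I=O(1)$ and $\langle w_k\rangle_I\simeq1$.

Thus $\langle w_k\rangle_I\lesssim\exp\langle\log w_k\rangle_I$ for all arcs, which characterizes $A_\infty$ \cite[Chapter IV]{GR}. It follows that $\Re b_k$, and hence $b_k$, is uniformly in $BMO$. The John--Nirenberg inequality gives the bound for $\langle|b_k|^p\rangle_I$.
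\end{proof}

Let $u\in A^p_\omega$, and write $f=R_gu=e^gF$, so that $DF=e^{-g}Du$. Put
\[
\osc_k(y)=\sup_{|y'-y|\le2\delta_k}|F(x_{k+1}+iy)-F(x_k+iy')| .
\]
The next lemma is a local, uniform version of the sufficiency part of the theorem of Aleman and Pel\'aez \cite{AP}. The use of the sets $E_I$ in its proof comes from \cite{FJ}.

\begin{lemma}\label{osc}
$\displaystyle\int\osc_k(y)^p\,W(x_{k+1}+iy)\,dy\lesssim\|u\|_{x_{k+1}}^p$.
\end{lemma}

\begin{proof}
We work in the disc $|z|<e^{x_{k+1}}$, with $w=w_k$. Let $\mathcal N$ and $\mathcal S$ denote its non-tangential maximal function and area function, with suitable fixed apertures. Define $\Psi$ by $\Psi(0)=0$ and $D\Psi=e^{-b_k}Du$. Then $DF=e^{-g(\zeta-\delta_k)}D\Psi$.

Integrate by parts along the segment from $x_k+iy'$ to $x_{k+1}+iy$. On it $|G(\zeta-\delta_k)|\lesssim1/\delta_k$, so
\[
\osc_k(y)^p\,W(x_{k+1}+iy)\lesssim\mathcal N\Psi(y)^p\,w(x_{k+1}+iy).
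\]
The Gundy--Wheeden theorem \cite{GW} gives $\|\mathcal N\Psi\|_{L^p(w)}\lesssim\|\mathcal S\Psi\|_{L^p(w)}$, with a constant that depends on $w$ only through its $A_\infty$ constant.

For a dyadic arc $I$, let $s_I^2$ be the integral of $|\Psi'|^2$ over its Whitney box, and let $E_I=\{y\in I:w\le2\langle w\rangle_I\}$. Then $|E_I|\ge|I|/2$. Choose $q$ such that $w\in A_q$, uniformly in $k$, and fix $\gamma>\max(1/2,q/p)$. If $\mathcal M$ is the Hardy--Littlewood maximal operator, then
\[
(\mathcal S\Psi)^2\lesssim\sum_Is_I^2(\mathcal M1_{E_I})^{2\gamma}.
\]
The weighted Fefferman--Stein inequality \cite{AJ} in $L^{\gamma p}(w;\ell^{2\gamma})$ now yields
\[
\|\mathcal S\Psi\|_{L^p(w)}\lesssim\Bigl\|\Bigl(\sum_Is_I^21_{E_I}\Bigr)^{1/2}\Bigr\|_{L^p(w)}\lesssim\Bigl\|\Bigl(\sum_Is_I^2\langle w\rangle_I^{2/p}1_I\Bigr)^{1/2}\Bigr\|_{L^p}.
\]
By Lemma~\ref{ainfty}, $s_I^2\langle w\rangle_I^{2/p}$ is comparable to the integral of $|u'|^2$ over the same box. So the last norm is $\lesssim\|\mathcal Su\|_{L^p}\lesssim\|u\|_{x_{k+1}}$, by Calder\'on's area theorem.
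\end{proof}

\begin{proof}[Last step in the proof of Theorem~\ref{suf}]
Let $C_0$ be the constant in \eqref{C}, and let $\eta=1/(4C_0)$. Put $U(Q)=\alpha_k|F(\zeta_Q)|^p$, with $\alpha_k$ from Lemma~\ref{norm}. If $\eps$ is small enough, then for $Q'=\widehat Q$ or $Q'=Q^+$ we have
\[
U(Q')\le(1+\eta)U(Q)+C\alpha_k|F(\zeta_Q)-F(\zeta_{Q'})|^p,
\]
and the same holds with $Q$ and $Q'$ interchanged. These inequalities are inherited by $\min(U,n)$.

Apply \eqref{C} to $\min(U,n)$. Since $\sum m<\infty$, the terms containing $\eta$ can be absorbed. The contribution of level $0$ is $\lesssim\|u\|^p$. Letting $n\to\infty$, we get
\begin{equation}\label{last}
\sum_QmU\lesssim\|u\|^p+\sum_{k\ge1}\alpha_k\sum_{(k)}m(Q)\sum_{Q'=\widehat Q,Q^+}|F(\zeta_Q)-F(\zeta_{Q'})|^p .
\end{equation}
For all $y,y'\in I$,
\[
|F(\zeta_Q)-F(\zeta_{Q^+})|\le2\osc_k(y'),\qquad|F(\zeta_Q)-F(\zeta_{\widehat Q})|\le2\osc_k(y')+\osc_{k-1}(y).
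\]
Average the $p$-th powers against $W(x_k+iy)\,dy$ and $W(x_{k+1}+iy')\,dy'$. By \eqref{mean} and Lemmas~\ref{osc} and~\ref{norm}, the right side of \eqref{last} is $\lesssim\|u\|^p$.

Finally, $|F(x_{k+1}+iy)|\le|F(\zeta_Q)|+\osc_k(y)$ for $y\in I$. Therefore
\[
\alpha_ke^{-k}\|f\|^p_{x_{k+1}}\lesssim\sum_{(k)}mU+\alpha_ke^{-k}\|u\|_{x_{k+1}}^p .
\]
Summing in $k$ and using Lemma~\ref{norm}, we obtain $\|f\|\lesssim\|u\|$.
\end{proof}

\section{Proof of Theorem~\ref{nec}}\label{s:nec}

In this section $p>1$. We write $P_{<\nu}$ and $P_{\ge\nu}$ for the Fourier projections onto the frequencies $n<\nu$ and $n\ge\nu$. By the M.~Riesz theorem and summation by parts, the norm of a Fourier multiplier on $L^p$ is at most a constant times its supremum plus its total variation.

\subsection{Proof of \eqref{M}}
We use Lemma~\ref{crit} with $\eta=1/(2K)$, where $K$ is a large constant. Let $\delta(x)<\eta\ell$, and put
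\[
x'=x-K\delta(x),\qquad\nu=1/(p\delta(x)),\qquad u=f_*-T_gf_* .
\]
Then $x'\ge s$, so $\delta(x')\ge K\delta(x)$. Both $f_*$ and $u$ vanish at the origin to order at least $n$.

The operator $R_g$ does not lower the order of vanishing at the origin. Hence $P_{<\nu}f_*=P_{<\nu}R_gP_{<\nu}u$. The frequencies of $P_{<\nu}u$ lie in $[n,\nu)$, so parts b) and c) of Lemma~\ref{convex} give
\[
\|P_{<\nu}f_*\|_{x'}\lesssim\|R_gP_{<\nu}u\|_x\lesssim\|P_{<\nu}u\|_x\lesssim e^{K/p}\|u\|_{x'} .
\]
On the other hand, $P_{\ge\nu}f_*=P_{\ge\nu}u+D^{-1}P_{\ge\nu}(Gf_*)$, and $|G|\lesssim\nu/K$ on the circle $x'$. Thus
\[
\|P_{\ge\nu}f_*\|_{x'}\lesssim\|u\|_{x'}+K^{-1}\|f_*\|_{x'}.
\]
Fixing $K$ large, we conclude that $\|f_*\|_{x'}\lesssim\|u\|_{x'}$.

Now $Du=e^gDF_*$. By \eqref{test} and the vanishing of $f_*$ to order $n\simeq1/\ell$, for $0<\theta<1$ we have
\[
\|u\|_{x'}\lesssim\frac1\ell\int_0^\infty\|f_*\|_{x'-t}\,dt\lesssim\theta\|f_*\|_{x'}+\|f_*\|_{x'-\theta\ell}.
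\]
For small $\theta$ this gives $\|f_*\|_{x'}\lesssim\|f_*\|_{x-\theta\ell}$. Finally, $\|f_*\|_x\lesssim\|f_*\|_{x'}$, because $|Df_*|\lesssim|f_*|/\delta(x)$ for $\Re\zeta\le x$. So \eqref{M} holds, and from now on we may use \eqref{mean}--\eqref{i3} and Lemma~\ref{ainfty}.

\subsection{Flat levels}
Let $\mathcal F_L$ be the set of nodes whose level satisfies $\tau(x_k)\ge L^2\delta_k$. For a finite set $E$ of nodes, put $m(E)=\sum_Em$ and $|\partial E|=\sum m\,d1_E$.

\begin{lemma}\label{flat}
Assume \eqref{B}, and assume \eqref{ell} for $\Re\zeta=x$. If $L$ is large enough, then
\[
m(E\cap\mathcal F_L)\le\tfrac12m(E)+C_L|\partial E|
\]
for every finite set $E$.
\end{lemma}

\begin{proof}
Let $Q\in\mathcal F_L$ and $\tau=\tau(x_k)$. By Lemma~\ref{convex}\,a) and convexity, $\Phi'(x)=1/\delta_k+O(1/\tau)$ for $|x-x_k|\le3\tau/4$. Hence $\delta(x)\simeq\delta_k$ for $|x-x_k|\le\tau/2$. By \eqref{B} and Cauchy's estimate, $|DG|\lesssim1/(\tau\delta_k)$ for $\Re\zeta\le x_k+\tau/4$. So, on the disc $|\zeta-\zeta_Q|\le2L\delta_k$,
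\[
\log\frac{(We^{-\Phi})(\zeta)}{(We^{-\Phi})(\zeta_Q)}=\Re\bigl[(pG(\zeta_Q)-1/\delta_k)(\zeta-\zeta_Q)\bigr]+O(1),
\]
uniformly in $L$. The coefficient of $\zeta-\zeta_Q$ has modulus between $c/\delta_k$ and $C/\delta_k$.

Moving a distance $L\delta_k$ in the direction of steepest increase, we find a node $Q'$ with $m(Q')\gtrsim e^{cL}m(Q)$. It is joined to $Q$ by a path of $O(L)$ edges inside the disc, and all the nodes on this path have mass at least $e^{-CL}m(Q)$. A given node lies on the paths of $O(L^2)$ nodes $Q$.

If $Q\in E$, then either $Q'\in E$ or some edge of the path leaves $E$. Therefore
\[
m(E\cap\mathcal F_L)\le CL^2e^{-cL}m(E)+C_L|\partial E|.\qedhere
\]
\end{proof}

\subsection{The $\bar\partial$ estimate}
Take $\alpha_k$ from Lemma~\ref{norm} with $\eps=1/2$, and define $\E_k$ with $q=p$.

\begin{proposition}\label{dbar}
For every finitely supported function $U$ on the nodes,
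\[
\Bigl(\sum_Q\alpha_km(Q)|U(Q)|^p\Bigr)^{1/p}\lesssim\E:=\sum_k\E_k .
\]
\end{proposition}

\begin{proof}
Let $D_y=-i\partial_y$, which agrees with $D$ on analytic functions. For a sequence $\xi=(\xi_j)$ of functions on the circles $x_j$, put
\[
\tn\xi=\Bigl(\sum_j\alpha_je^{-j}\|\xi_j\|_{x_j}^p\Bigr)^{1/p}.
\]
On the circle $x_j$, $j\ge1$, we also use the norm $\|\xi\|^*_{x_j}=\sum_{l=0}^2\delta_{j-1}^l\|D_y^l\xi\|_{x_j}$. The sum analogous to $\tn\xi$, formed with these norms, is denoted by $\tn\xi^*$.

\emph{Step 1: an almost analytic extension.} Let $H=0$ for $x\le x_0$, and let
\[
H=e^g\sum_{l=0}^2\frac{(x-x_{k+1})^l}{l!}D_y^lU_k\qquad(x_k<x\le x_{k+1}).
\]
Its restriction to the circle $x_j$ is $H_j=e^gU_{j-1}$. By \eqref{i3}, it suffices to prove that $\tn{(H_j)}\lesssim\E$.

Let $J_k$ be the jump of $H$ across the circle $x_k$. For $x_k<s<x_{k+1}$, the restriction of $(\partial_x-D_y)H$ to the circle $s$ is
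\[
\Xi_s=-\tfrac12(s-x_{k+1})^2e^gD_y^3U_k .
\]
By \eqref{i1} and \eqref{i2},
\begin{equation}\label{sources}
\|J_k\|_{x_k}\lesssim e^{k/p}(\E_k+\E_{k-1}),\qquad\|\Xi_s\|_s\lesssim\frac{(x_{k+1}-s)^2}{\delta_k^3}\,e^{k/p}\E_k .
\end{equation}

\emph{Step 2: an analytic approximation.} We identify a function $\xi$ on the circle $s$ with the formal Laurent series $\sum_n\widehat\xi(n)e^{n(\zeta-s)}$. Differentiating the coefficients of $H$ with respect to $s$, we find that
\[
\Delta_k:=H_{k+1}-H_k=J_k+\int_{x_k}^{x_{k+1}}\Xi_s\,ds .
\]
Only finitely many $\Delta_k$ are nonzero, and their sum is $0$. Put
\[
\nu_k=\frac1{p\delta_k},\qquad\Delta_k^+=P_{\ge\nu_k}\Delta_k,\qquad\Delta_k^-=P_{<\nu_k}\Delta_k .
\]
Then $f=\sum_k\Delta_k^+$ is a polynomial, and on the circle $x_j$
\begin{equation}\label{split}
f=H_j+A_j-B_j,\qquad A_j=\sum_{k\ge j}\Delta_k^+,\qquad B_j=\sum_{k<j}\Delta_k^- .
\end{equation}
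We claim that
\begin{equation}\label{pieces}
\|\Delta_k^+\|_{x_j}\ \ (j\le k),\quad\|\Delta_k^-\|^*_{x_j}\ \ (j>k)\quad\lesssim\quad e^{\nu_k(x_j-x_k)+k/p}(\E_k+\E_{k-1}).
\end{equation}
Indeed, passing from the circle $s\in[x_k,x_{k+1})$ to the circle $x_j$ multiplies the $n$-th coefficient by $e^{n(x_j-s)}$. For $j\le k$, this multiplier restricted to $n\ge\nu_k$ has norm $\lesssim e^{\nu_k(x_j-s)}$. For $j>k$ and $l\le2$, the multiplier $(\delta_{j-1}n)^le^{n(x_j-s)}$ restricted to $n<\nu_k$ has norm
\[
\lesssim\Bigl(1+\frac{\delta_{j-1}}{x_j-s}\Bigr)^2e^{\nu_k(x_j-s)}\lesssim\frac{\delta_k^2}{(x_{k+1}-s)^2}\,e^{\nu_k(x_j-s)} .
\]
So \eqref{pieces} follows from \eqref{sources}.

The slope $p\nu_k$ is admissible at $x_k$. Hence Lemma~\ref{norm}\,a) gives
\[
\sum_j\alpha_je^{p\nu_k(x_j-x_k)+k-j}\lesssim1,
\]
and by Minkowski's inequality
\begin{equation}\label{AB}
\tn A+\tn B^*\lesssim\E .
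\end{equation}

\emph{Step 3: the estimate of $u=f-T_gf$.} Fix $j\ge1$, and write $\delta=\delta_{j-1}$ and $b=b_{j-1}$. Let $\Lambda$ be the multiplier $\int_0^\delta e^{-|n|t}dt$ on the circle $x_j$. Then $\|\Lambda\|\le\delta$ and $\|\Lambda D_y\|\lesssim1$. On functions with frequencies at least $\nu_j$, the norm of $\Lambda$ is at most $1/\nu_j$. Moreover,
\[
u-u(\cdot-\delta)=\Lambda Du=\Lambda(D_y-G)f .
\]
We estimate the contributions of the three terms of \eqref{split}.

First, $(D_y-G)H_j=e^gD_yU_{j-1}$. By \eqref{i1}, this contributes $\lesssim e^{j/p}\E_{j-1}$.

Second, $A_j$ and $GA_j$ have frequencies at least $\nu_j$, and $|G|\lesssim\nu_j$ on the circle $x_j$. So $A_j$ contributes $\lesssim\|A_j\|_{x_j}$.

Third, we write
\[
GB_j=G(\cdot-\delta)B_j+D_y(bB_j)-bD_yB_j .
\]
Here $|G(\cdot-\delta)|\lesssim1/\delta$. Lemma~\ref{ainfty} and the Sobolev inequality on intervals of length $\simeq\delta$ give $\|b\xi\|_{x_j}\lesssim\|\xi\|_{x_j}+\delta\|D_y\xi\|_{x_j}$. So $B_j$ contributes $\lesssim\|B_j\|^*_{x_j}$.

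We have proved that, for $j\ge1$,
\[
\|u\|_{x_j}\le\|u\|_{x_{j-1}}+C\bigl(e^{j/p}\E_{j-1}+\|A_j\|_{x_j}+\|B_j\|^*_{x_j}\bigr).
\]
Also $\|u\|_{x_0}\lesssim\|f\|_{x_0}=\|A_0\|_{x_0}$. Now take the $\ell^p$ norm with weights $\alpha_je^{-j}$ over $j\le M$. Each weight is at most $e^{-1/2}$ times the preceding one, so the term $\|u\|_{x_{j-1}}$ is absorbed. Letting $M\to\infty$ and using \eqref{AB} and Lemma~\ref{norm}\,b), we get $\|u\|\lesssim\E$.

Since $R_g$ is bounded, $\|f\|=\|R_gu\|\lesssim\E$. Then \eqref{split} and \eqref{AB} give $\tn{(H_j)}\lesssim\E$.
\end{proof}

\subsection{Proof of \eqref{C}}
Let $E$ be a finite set of nodes, and let $N$ be a positive integer. The functions $\theta_l(k)=(1-|k/N-l|)_+$, $l=0,1,\dots$, form a partition of unity. We have
\[
d(\theta_l1_E)\le d1_E+N^{-1}1_E,
\]
and the left side vanishes unless $|k-lN|\le N+1$. Apply Proposition~\ref{dbar} to each $\theta_l1_E$, use H\"older's inequality in $k$, and sum over $l$. This gives
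\[
\sum_{Q\in E}\alpha_km(Q)\lesssim N^{p-1}\bigl(|\partial E|+N^{-p}m(E)\bigr),
\]
with a constant independent of $N$.

By Lemma~\ref{point}\,c), we may fix $L$ as in Lemma~\ref{flat}. Then $m(E)\le2m(E\setminus\mathcal F_L)+C|\partial E|$, and $\alpha_k\ge c_L$ outside $\mathcal F_L$. Hence
\[
m(E)\lesssim N^{p-1}|\partial E|+N^{-1}m(E).
\]
Taking $N$ large, we obtain $m(E)\lesssim|\partial E|$. Integrating over level sets gives the inequality in \eqref{C} for finitely supported $U$. It extends to all nonnegative $U\in\ell^1(m)$, because $d$ is continuous on $\ell^1(m)$ by \eqref{mass}.

It remains to show that $\sum m<\infty$, for then every bounded $U$ lies in $\ell^1(m)$. Take $\alpha_k$ from Lemma~\ref{norm} with a small $\eps$. Since $e^g=R_g1\in A^p_\omega$, \eqref{mass} shows that $U=\min(n\alpha_k,1)$ belongs to $\ell^1(m)$. Outside level $0$ we have $dU\le(e^\eps-1)U$. For small $\eps$ it follows that $\sum mU\lesssim1$, uniformly in $n$. Letting $n\to\infty$ ends the proof. \qed

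\section{Examples}\label{s:ex}

\subsection{Proof of Corollary~\ref{doubling}}
For $\omega\in\widehat{\mathcal D}$ one has $\omega_t\simeq\widehat\omega(1-1/t)$ for $t\ge1$; see \cite{Pel}. Hence $v\simeq\widehat\omega$, and there is an integer $K$ such that
\[
|x_{k+K}|\le|x_k|/2,\qquad\mu([x_k,x_{k+K}))\simeq e^{-k}.
\]
Therefore $\delta(x)\simeq|x|$, and \eqref{B} says that $g$ is a Bloch function. The proof of \eqref{jensen} then works for all $s\le x<0$ and $|I|\simeq|s|$. Condition \eqref{square} is equivalent to
\begin{equation}\label{sq2}
\int_s^0\!\!\int_IW\,dy\,d\mu\lesssim|s|\,e^{-\Phi(s)}W(s+iy_I)\qquad(s\ge x_0,\ |I|\simeq|s|).
\end{equation}
We compare it with the following condition, in which the sum runs over $Q$ and its descendants:
\begin{equation}\label{tree}
\sum_{P\preceq Q}m(P)\lesssim m(Q).
\end{equation}

Assume \eqref{sq2}, and let $x=s+\ell$ be as in \eqref{M}. If $\ell\le|x|$, then \eqref{M} follows from the Bloch condition. Otherwise $\ell\simeq|s|$, and \eqref{jensen} on intervals of length $\simeq|x|$ gives
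\[
e^{-\Phi(x)}\int_IW(x+iy)\,dy\lesssim\int_x^0\!\!\int_IW\,dy\,d\mu .
\]
So \eqref{sq2} yields \eqref{M}. Similarly, $m(P)\lesssim\int_{x_j}^{x_{j+K}}\int_JW\,dy\,d\mu$ for $P=(j,J)$. These regions have bounded overlap, so \eqref{tree} holds. Since $U(P)\le\sum_{Q\succeq P}dU(Q)$, \eqref{tree} implies \eqref{C}.

Conversely, assume \eqref{M} and \eqref{C}, and fix $Q=(k,I)$. For $P=(j,J)$ let
\[
U(P)=\bigl(1+\operatorname{dist}(y_J,y_I)/\delta_k\bigr)^{-\gamma}\quad(j\ge k),\qquad U(P)=0\quad(j<k).
\]
As $g$ is a Bloch function, $\sum_{(k)}mU\lesssim m(Q)$ if $\gamma$ is large. For $j>k$ we have $dU(P)\lesssim(\delta_{j-1}/\delta_k)U(P)$. These terms are absorbed in \eqref{C} once $j-k$ exceeds a fixed constant. By \eqref{mass}, the other levels contribute $\lesssim m(Q)$. This proves \eqref{tree}.

Now let $x_k\le s<x_{k+1}$. The part of the integral in \eqref{sq2} over $[s,x_{k+1})$ is controlled by \eqref{mean}. Since $\mu([x_j,x_{j+1}))\le e^{-j}$, \eqref{mean} and \eqref{tree} bound the remaining part by a constant times $e^{-k}\int_{CI}W(x_{k+1}+iy)\,dy$. One more application of \eqref{mean} gives \eqref{sq2}. \qed

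\subsection{Proof of Corollary~\ref{rapid}}
The function $\psi(x)=p\varphi(e^x)$ is convex, $\psi'\to\infty$, and $(1/\psi')'\to0$ as $x\to0$. Let $X$ be the inverse function of $\psi'$, and fix a small $\eta>0$. Then $t\,|X((1\pm\eta)t)-X(t)|\to\infty$ as $t\to\infty$.

We have $\Phi'(x)=t$ exactly when $x$ is the barycentre of $e^{(t+2)s-\psi(s)}ds$. For large $t$, this density decays exponentially, at rate at least $\eta t/2$, to the right of $X((1+\eta)t)$ and to the left of $X((1-\eta)t)$. So its barycentre lies between $X((1-2\eta)t)$ and $X((1+2\eta)t)$. Thus $\Phi'/\psi'\to1$. Since $(1/\psi')'\to0$, it follows that, as $x\to0$,
\begin{equation}\label{asym}
p\,\delta(x)\varphi'(e^x)\to1,\qquad\frac{\delta(x+\delta(x))}{\delta(x)}\to1,\qquad\frac{\tau(x)}{\delta(x)}\to\infty .
\end{equation}
Hence $\mathcal K$ is the cluster set of $p\,\delta(\Re\zeta)G(\zeta)$, and it is compact by \eqref{B}. We must show that $R_g$ is bounded if and only if $\mathcal K\cap[1,\infty)=\emptyset$.

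Suppose that $p\,\delta(\Re\zeta_n)G(\zeta_n)\to\kappa\ge1$, with $\Re\zeta_n\to0$. Choose $s_n\ge\Re\zeta_n$ such that $\delta(s_n)=\delta(\Re\zeta_n)/\kappa$. Then $p\,\delta(s_n)G(\zeta_n)\to1$. So \eqref{ell} fails, and $R_g$ is unbounded.

Now suppose that $\mathcal K\cap[1,\infty)=\emptyset$. Consider the symbols $tg$, $0\le t\le1$, with masses $m_t$. By \eqref{asym}, they satisfy \eqref{B}, \eqref{M} and the hypotheses of Lemma~\ref{flat}, uniformly in $t$. Only finitely many nodes lie outside $\mathcal F_L$. Following their parents to level $0$, we see that $m_t(E\setminus\mathcal F_L)\lesssim|\partial E|$. Hence the inequality in \eqref{C} holds for all nonnegative $U\in\ell^1(m_t)$, with a uniform constant.

If $\sum m_t<\infty$, we apply it to $\min(e^{\eps k},n)$ and obtain $\sum e^{\eps k}m_t<\infty$, for some $\eps>0$ independent of $t$. By \eqref{B} and \eqref{asym}, $|g(\zeta_Q)|\lesssim k+1$. So $\sum m_{t'}<\infty$ for all $t'$ within a fixed distance of $t$. Starting from $t=0$, we reach $t=1$ in finitely many steps. Thus \eqref{C} holds for $g$, and Theorem~\ref{suf} applies. \qed

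\subsection{An exponential weight}
Let $a>0$, $\varphi(r)=(1-r)^{-a}$, $\omega=e^{-p\varphi}$ and $g(z)=(1-z)^{-a}$. Since $|g'(z)|\le\varphi'(|z|)$, the operator $T_g$ is bounded on $A^p_\omega$ (see \cite{PP,CFPP2}). We have
\[
\frac{zg'(z)}{\varphi'(|z|)}=z\Bigl(\frac{1-|z|}{1-z}\Bigr)^{a+1},
\]
so Corollary~\ref{rapid} gives
\[
\sigma(T_g|A^p_\omega)=\bigl\{t(\cos\theta)^{a+1}e^{i(a+1)\theta}:\ 0\le t\le1,\ |\theta|\le\pi/2\bigr\}.
\]
For $a=1$ this is a filled cardioid, and every $\lambda<0$ lies in the resolvent set. Nevertheless, \eqref{square} fails for these $\lambda$. Indeed, as $r\to1$, we have $\Re g\le(1-c)g(r)$ on a fixed proportion of the $\omega$-mass of $S(r)$. Thus the criterion of Corollary~\ref{doubling} does not extend to rapidly decreasing weights.

\end{document}
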